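\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{main}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand\pf{\noindent{\em Proof.}~~}
\newcommand\F{\mathbb F}
\newcommand\ad{{\rm ad}}
\newcommand\gen[1]{\langle #1\rangle}
\newcommand\para{\medskip\noindent}

\title{The Majorana Algebra of $U_3(5)$ without a Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Majorana theory studies subgroups of the Monster by means of axioms modelled on the $2A$-axes of the Monster algebra. Brouwer and Ivanov proved that $U_3(5)$ has a unique Majorana representation, and that its dimension is $798$. Their proof depends on machine calculations and on the representations of $A_7$ and $2\cdot S_5$. We give a proof that can be checked by hand and needs no subrepresentations beyond the dihedral ones as input. The product is closed by sign arguments in the unitary plane. The dimension is found from the trace of an axis, without calculating the Gram matrix of the $3A$-axes.
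\end{abstract}

\section{Axes and the Monster}

The Monster $M$ acts on a real commutative algebra of dimension $196\,884$, constructed by R.~L.~Griess \cite{g82} and J.~H.~Conway \cite{c85}. Each $2A$-involution of $M$ determines an idempotent of this algebra, called its axis. A.~A.~Ivanov \cite{iv09} turned the properties of these idempotents into the following axioms.

\para
Let $V$ be a real commutative algebra with a positive-definite inner product such that $(xy,z)=(x,yz)$. (The Norton inequality is also part of the definition, but we shall not use it.) A {\em Majorana axis} is an idempotent $a$ of length $1$ such that $\ad(a):x\mapsto ax$ has an eigenspace decomposition
$$V=V_1\oplus V_0\oplus V_{1/4}\oplus V_{1/32},\qquad V_1={\mathbb R}a,$$
which obeys the {\em fusion rules}
$$V_0V_\mu\subseteq V_\mu\ (\mu\ne1),\qquad V_{1/4}V_{1/4}\subseteq V_1\oplus V_0,\qquad V_{1/4}V_{1/32}\subseteq V_{1/32},\qquad V_{1/32}V_{1/32}\subseteq V_1\oplus V_0\oplus V_{1/4}.$$
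The map $\tau(a)$ that negates $V_{1/32}$ and fixes the other eigenspaces is an automorphism. If $V$ is generated by a set $A$ of Majorana axes and $G=\gen{\tau(a)\mid a\in A}$, then $V$ is a {\em Majorana representation} of $G$. We take $A$ to be closed under $G$. The representation is {\em $2$-closed} if $V$ is spanned by the products of at most two members of $A$.

\para
Let $a_0\ne a_1$ be Majorana axes. Put $\rho=\tau(a_0)\tau(a_1)$, and define $a_i$ for all integers $i$ by letting $\tau(a_j)$ send $a_i$ to $a_{2j-i}$. Sakuma's theorem \cite{sak07}, in the form proved in \cite{ipss}, says that $a_0$ and $a_1$ generate one of eight algebras $2A$, $2B$, $3A$, $3C$, $4A$, $4B$, $5A$, $6A$. The numeral is the period $n$ of the sequence $(a_i)$, so $\rho^n=1$. In type $6A$ the pairs $a_0,a_2$ and $a_0,a_3$ have types $3A$ and $2A$, and in type $4A$ the pair $a_0,a_2$ has type $2B$. Table~1 gives the formulas that we need.

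\begin{center}
\renewcommand\arraystretch{1.4}
\begin{tabular}{|c|l|l|}
\hline
Type & Products & Inner products\\
\hline
$2A$ & $a_0a_1=\frac18(a_0+a_1-a_\rho)$ & $(a_0,a_1)=\frac{32}{256}$\\
\hline
$3A$ & $a_0a_1=\frac1{32}(2a_0+2a_1+a_{-1})-\frac{135}{2048}u_\rho$ & $(a_0,a_1)=\frac{13}{256}$\\
 & $a_0u_\rho=\frac19(2a_0-a_1-a_{-1})+\frac5{32}u_\rho$,\quad $u_\rho u_\rho=u_\rho$ & $(a_0,u_\rho)=\frac14$, $(u_\rho,u_\rho)=\frac85$\\
\hline
$4B$ & $a_0a_1=\frac1{64}(a_0+a_1-a_{-1}-a_2+a_{\rho^2})$ & $(a_0,a_1)=\frac4{256}$\\
\hline
$5A$ & $a_0a_1=\frac1{128}(3a_0+3a_1-a_{-1}-a_2-a_{-2})+w_\rho$ & $(a_0,a_1)=\frac6{256}$\\
 & $a_0a_2=\frac1{128}(3a_0+3a_2-a_1-a_{-1}-a_{-2})-w_\rho$ & $(a_0,w_\rho)=0$\\
 & $a_0w_\rho=\frac7{4096}(a_1+a_{-1}-a_2-a_{-2})+\frac7{32}w_\rho$ & \\
\hline
$6A$ & $a_0a_1=\frac1{64}(a_0+a_1-a_{-1}-a_2-a_{-2}-a_3+a_{\rho^3})+\frac{45}{2048}u_{\rho^2}$ & $(a_0,a_1)=\frac5{256}$\\
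\hline
\end{tabular}

\medskip
Table 1. Five of the Norton--Sakuma algebras.
\end{center}

\noindent
The vectors $u_\rho$ and $w_\rho$ are the {\em $3A$-axes} and {\em $5A$-axes}. The result to be proved is the main theorem of A.~E.~Brouwer and Ivanov \cite{bi22}.

\begin{main}
Up to isomorphism, $U_3(5)$ has exactly one Majorana representation that satisfies {\rm (M8)}. It is based on an embedding into the Monster, is $2$-closed, is spanned by its Majorana axes and $3A$-axes, and has dimension $798$.
\end{main}

\noindent
The additional hypothesis is the usual one (see \cite{bi22,fim}).
\begin{itemize}
\item[(M8)] In types $2A$, $4B$, $6A$ the vectors $a_\rho$, $a_{\rho^2}$, $a_{\rho^3}$ are Majorana axes, with involutions $\rho$, $\rho^2$, $\rho^3$. The $3A$-, $4A$- and $5A$-axes are determined by the group element $\rho$.
\end{itemize}
In particular $u_{\rho^{-1}}=u_\rho$ and $w_{\rho^{-1}}=w_\rho=-w_{\rho^2}$.

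\para
The proof in \cite{bi22}, which is the only earlier one known to us, starts from the representation of $A_7$ \cite{iv11} and a machine construction of that of $2\cdot S_5$. The pairs of axes are then classified by computer, and the rank of the Gram matrix of $525+1750$ vectors is computed. None of this is needed below. Besides Sakuma's theorem we use the standard facts on $U_3(5)$ listed in Section~2; the Monster enters only in the proof of existence.

\para
Several tools are borrowed. Lemma~\ref{shape} is essentially the determination of the shape in \cite{bi22}, and Lemma~\ref{pas} is the Pasechnik relation of \cite{iv11}; we include their short proofs. Lemma~\ref{frame} is a linear form of the fact that the $\sigma$-involutions of Miyamoto \cite{miy} attached to a $2A$-algebra generate $S_3$. The first half of Lemma~\ref{uu} is the resurrection principle of \cite{ipss}, which \cite{bi22} applies at the same point. The use of permutation modules follows C.~Franchi, Ivanov and M.~Mainardis \cite{fim}, and Lemma~\ref{trace} is an analogue of the first of Norton's trace formulae \cite{nor96,mat}.

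\section{The group and its plane}

Let $h$ be a non-degenerate Hermitian form on $\F_{25}^3$ and let $G=U_3(5)$ be the associated simple group. Write $\nu(x)=x\bar x$, and let $\omega\in\F_{25}$ have order $3$. The information on subgroups and characters below comes from the ATLAS \cite{atlas}; the geometric statements are linear algebra.

\begin{itemize}
\item[(P1)] The maximal subgroups of $G$ are $A_7$ (three classes), $M_{10}$ (three classes), $2\cdot S_5$, and the stabilizers $5^{1+2}{:}8$ of isotropic points. There is one class of involutions and one class of elements of order $3$. An element of order $5$ is conjugate to its square, and its centralizer has order divisible by $25$.

\item[(P2)] We identify the set $T$ of involutions with the set of $525$ non-isotropic points. The point $\gen v$ with $h(v,v)=1$ acts by $x\mapsto 2h(x,v)v-x$. For $s=\gen v$ and $t=\gen{v'}$ in $T$ put
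$$q(s,t)=\frac{\nu(h(v,v'))}{h(v,v)\,h(v',v')}\in\F_5 .$$
If $s\neq t$, then $st$ has trace $4q-2$ on $\gen{v,v'}$, which gives the orders in Table~2. We have $q=1$ exactly when the line $\gen{v,v'}$ is a tangent, that is, equals $p^\perp$ for an isotropic point $p$. In that case $p$ is the only isotropic point fixed by $st$.
\end{itemize}

\begin{center}
\begin{tabular}{|l|ccccc|}
\hline
$q=q(s,t)$ & $0$&$1$&$2$&$3$&$4$\\
\hline
order of $st$ & $2$&$5$&$6$&$4$&$3$\\
number of $s\ne t$, for fixed $t$ & $20$&$144$&$120$&$120$&$120$\\
$g(q)$ & $32$&$6$&$5$&$4$&$13$\\
\hline
\end{tabular}

\medskip
Table 2. Pairs of distinct involutions. For the last row see Lemma~\ref{shape}.
\end{center}

\begin{itemize}
\item[(P3)] A {\em frame} is a triple $t_1,t_2,t_3\in T$ of mutually orthogonal points; then $t_1t_2=t_3$. For $s\in T$ the three values $q(t_i,s)$ have sum $1$, and we call their multiset the {\em type} of $s$. The possible types are
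$$001,\quad 024,\quad 033,\quad 114,\quad 123,\quad 222,\quad 344.$$

\item[(P4)] Let $s\neq t$ and $q(s,t)=i$, and let $r$ run through the $20$ points of $T$ orthogonal to $t$. If $i\ne1$, then $q(r,s)$ takes the values $0$ and $1-i$ once each and the other three values six times each. If $i=1$, it takes every non-zero value five times. (Project $s$ to $t^\perp$.)

\item[(P5)] The set $U$ of the $1750$ subgroups of order $3$ corresponds bijectively to the set of frames: in an orthonormal basis $e_1,e_2,e_3$ along a frame, the subgroup is generated by $\rho={\rm diag}(1,\omega,\omega^2)$. The involutions inverting $\rho$ are the $18$ points $\gen{e_i+\zeta e_j}$ with $i\neq j$ and $\nu(\zeta)=1$. Together with the cyclic shift of coordinates, $\rho$ generates a Sylow subgroup $P\cong3^2$, which is inverted by $\gen{e_1-e_2}$. The frames of the other three members of $U$ in $P$ consist of the points $\gen{(1,\omega^a,\omega^b)}$.

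\item[(P6)] We have $C_G(\rho)\cong 3\times A_4$, and $N_\rho=N_G(\gen\rho)$ has order $72$. Each of the three classes of $A_7$ has a member in which $\rho$ is a $3$-cycle, and $N_\rho=(S_3\times S_4)\cap A_7$ is maximal there. Hence $N_\rho$ is generated by the involutions that invert $\rho$, and $\gen\rho$ is its only normal subgroup of order $3$. By (P1), a subgroup properly containing $N_\rho$ is an $A_7$ or $G$, since $M_{10}$ has no element of order $6$.

\item[(P7)] The irreducible characters of $G$, named by their degrees, have the following values at an involution.
$$\begin{array}{c|cccccccccc}
\chi&1&20&21&28_1,28_2,28_3&84&105&125&126&126',126''&144,144'\\
\hline
\chi(t)&1&-4&5&4&-4&1&5&6&-6&0
\end{array}$$
The permutation character of $A_7$ on $3$-sets is $1+6+14+14'$, where $14$ and $14'$ belong to the partitions $(5,2)$ and $(4,3)$. Inducing from an $A_7$ in the $i$-th class, with $\{i,j,k\}=\{1,2,3\}$, we get by Frobenius reciprocity
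$$\begin{array}{ll}
1^G=1+21+28_i,& 14^G=28_j+28_k+105+125+126+144+144',\\[2pt]
6^G=21+28_i+125+126,\quad& (14')^G=21+28_j+28_k+84+125+126+144+144'.
\end{array}$$
A Sylow $5$-subgroup $Q$ has fixed spaces of dimensions $1$ and $2$ in the modules $21$ and $126$. It has five orbits on $T$.

\item[(P8)] The Monster has a subgroup $U_3(5)$ whose involutions lie in the class $2A$ (\cite{w88} and \cite[Table~5]{n98}). The $2A$-axes of the Monster algebra are Majorana axes and satisfy (M8) \cite{iv09,nor96}.
\end{itemize}

\noindent
The existence assertion of Theorem~1 follows from (P8). From now on, a representation means a Majorana representation of $G$ satisfying (M8).

\section{Shape and relations}

\begin{lem}\label{shape}
In a representation, every $t\in T$ is the involution of a unique axis $a_t$. For $s\ne t$ the axes $a_s,a_t$ generate an algebra of type $2A$, $3A$, $4B$, $5A$ or $6A$, according to the order of $st$. Thus $256(a_s,a_t)=g(q(s,t))$.
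\end{lem}

\pf Since $T$ is a single class, each of its members has an axis in $A$. Suppose $\tau(a)=t$, and choose $b\in A$ with $t\tau(b)$ of order $5$. The pair $a,b$ must have type $5A$. So $a$ is the image of $b$ under the unique involution of $\gen{t,\tau(b)}$ that conjugates $\tau(b)$ to $t$, and $a$ is unique. It follows that the numeral of each type is the order of $st$. Pairs with $st$ of order $2$ or $3$ lie in dihedral groups of order $12$, so they have types $2A$ and $3A$. As $2B$ does not occur, neither does $4A$.~\qed

\para
Table~3 lists some eigenvectors of $\ad(a_0)$, which can be read from Table~1.

\begin{center}
\renewcommand\arraystretch{1.4}
\begin{tabular}{|c|c|c|}
\hline
Type & $0$ & $\frac14$\\
\hline
$2A$ & $a_1+a_\rho-\frac14a_0$ & $a_1-a_\rho$\\
$3A$ & $u_\rho-\frac{10}{27}a_0+\frac{32}{27}(a_1+a_{-1})$ & $u_\rho-\frac8{45}a_0-\frac{32}{45}(a_1+a_{-1})$\\
$4B$ & $a_1+a_{-1}-\frac1{32}a_0-\frac18(a_{\rho^2}-a_2)$ & \\
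$5A$ & $a_1+a_{-1}+a_2+a_{-2}-\frac3{32}a_0$ & \\
\hline
\end{tabular}

\medskip
Table 3. Eigenvectors.
\end{center}

\noindent
If $a$ is an axis, then by the fusion rules
\begin{equation}\label{seress}
a(\alpha x)=\alpha(ax)\qquad\mbox{whenever } a\alpha=0 .
\end{equation}
This is known as Seress's lemma \cite{ipss}.

\begin{lem}\label{pas}
Let $u_1,\dots,u_4$ and $b_1,\dots,b_9$ be the $3A$-axes and Majorana axes of a subgroup $3^2{:}2$ as in {\rm (P5)}. Then $45\sum u_i=32\sum b_k$.
\end{lem}

\pf We have $(b_k,u_i)=\frac14$, and $(b_k,b_l)=\frac{13}{256}$ for $k\ne l$. For $i\ne j$, let $\alpha$ be the $0$-eigenvector of $b_1$ in Table~3 that involves $u_i$, and let $\beta$ be the $\frac14$-eigenvector that involves $u_j$. Then
$$\textstyle 0=(\alpha,\beta)=(u_i,u_j)-\frac25+\frac{64}{27}\cdot\frac{27}{160}=(u_i,u_j).$$
Hence $45\sum u_i-32\sum b_k$ is orthogonal to all thirteen vectors, and is zero.~\qed

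\begin{lem}\label{frame}
Let $a_1,a_2,a_3$ be the axes of a frame $t_1,t_2,t_3$, and put $\beta=a_2-a_3$. Then
$$8a_1(a_2x)-8a_3(a_1x)=\begin{cases}\beta x+(a_1,x)\beta+(\beta,x)a_1&\mbox{if }x^{t_1}=x,\\ \frac14\beta x&\mbox{if }x^{t_1}=-x.\end{cases}$$
\end{lem}

\pf For $\ad(a_1)$, the vectors $\alpha=a_2+a_3-\frac14a_1$ and $\beta$ have eigenvalues $0$ and $\frac14$. Substitute $8a_2=4\alpha+4\beta+a_1$ and $8a_3=4\alpha-4\beta+a_1$. By (\ref{seress}) the left side becomes $4a_1(\beta x)+4\beta(a_1x)$. By the fusion rules this equals $\frac54\beta$, $\beta x$, $(\beta,x)a_1+\beta x$ or $\frac14\beta x$ when $x=a_1$, $x\in V_0$, $x\in V_{1/4}$ or $x\in V_{1/32}$, respectively.~\qed

\section{$1$-closure}

Let $X$ be the linear span of the axes $a_t$.

\begin{lem}\label{rank}
The space $X$ has dimension $525$.
\end{lem}

\pf For $j\in\F_5$, let $R_j$ be the adjacency matrix of the relation $q=j$ on distinct points of $T$, and let $J$ be the all-one matrix. By Lemma~\ref{shape}, the Gram matrix multiplied by $256$ is
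$$\Gamma=252I+4J+28R_0+2R_1+R_2+9R_4 .$$
From (P4) we read
$$R_0^2=19I+J-R_1,\qquad R_0R_1=6(J-I-R_0)-R_1,\qquad R_0R_j=6(J-I)-R_1-5R_{1-j}\quad(j=2,4).$$
Let $S$ be the matrix of the class sum of $T$ acting on $T$ by conjugation. We have $q(s,s^t)=(1-2q(s,t))^2$, and the full unitary group is transitive on each relation $R_j$. So Table~2 gives
$$S=21I+6R_0+R_1+2R_4 .$$
Each eigenvalue $\theta$ of $S$ has the form $525\chi(t)/\chi(1)$, so $\theta\notin\{-50,-35\}$ by (P7).

The matrices $R_0$, $S$, $J$ commute, and the formulas express $R_1,R_4,R_2$ in terms of them. The eigenvalue of $\Gamma$ on the all-one vector is $4400$. On a common eigenvector orthogonal to it, let $R_j$ and $\Gamma$ have eigenvalues $r_j$ and $\gamma$. Then $r_1=19-r_0^2$ and $(r_0+1)(r_1+6)=0$. There are three cases:
$$\begin{array}{llll}
r_0=-1:& r_1=18,& r_2=r_4=-6,& \gamma=200;\\
r_0=5:& r_1=-6,& r_2=-r_4,& \gamma=380+8r_4=200+4\theta;\\
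r_0=-5:& r_1=-6,& r_2=r_4,& \gamma=100+10r_4=175+5\theta.
\end{array}$$
In each case $\gamma\ne0$.~\qed

\section{$2$-closure and uniqueness}

To obtain uniqueness along with closure, we treat two representations $V'$ and $V''$ at once. They may be equal. In this section $V$ is the subalgebra of $V'\oplus V''$ generated by the vectors $a_t=(a_t',a_t'')$, and $u_\rho$ and $w_\rho$ denote the corresponding pairs. The group $G$ acts on $V$. The products in Table~1, the fusion rules, (\ref{seress}) and Lemma~\ref{pas} hold in $V$, since they hold in both components. So does Lemma~\ref{frame} for $x$ in the span $X$ of the $a_t$, where the inner products are fixed by Lemma~\ref{shape}. We do not assume that the $1$-eigenspace of $\ad(a_t)$ on $V$ is one-dimensional.

\para
Let $W$ be the span of all $a_t$ and $u_\rho$, and write $\equiv$ for congruence modulo $W$. By Table~1, $a_sa_t$ lies in $X$ if $q(s,t)\in\{0,3\}$, and lies in $W$ unless $st$ has order $5$.

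\begin{lem}\label{five}
Every $5A$-axis lies in $W$. Consequently $W=X+XX$.
\end{lem}

\pf Let $f=t_2s$ have order $5$, where $t_2,s\in T$. By (P4) there is a frame $t_1,t_2,t_3$ for which the values $q(t_i,s)$ are $3,1,2$, in this order. Put $s'=st_2s$. Since $q(t_i,s')=4q(t_2,s)q(t_i,s)$ for $i\ne2$, the values $q(t_i,s')$ are $2,1,3$. Write $a_i=a_{t_i}$, and let $x$ and $x'$ be the sums of the images of $a_s$ and of $a_{s'}$ under the four-group $\gen{t_1,t_2}$.

By the $4B$ formula, $a_1x$ is a combination of axes $a_r$ with $r$ commuting with $t_1$. Such an $r$ is $t_1$ or lies with $t_3$ on the non-tangent line $t_1^\perp$. Hence $a_3(a_1x)\equiv0$, and in the same way $a_2(a_3x')\equiv0$. Also $a_1x$, $a_3x$, $a_1x'$ and $a_3x'$ lie in $W$. Apply Lemma~\ref{frame} to $x$ with the ordering $1,2,3$, and to $x'$ with the ordering $2,3,1$. This gives
$$8a_1(a_2x)\equiv a_2x,\qquad 8a_1(a_2x')\equiv0 .$$
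By the $5A$ row of Table~3, $a_2(x+x')$ is a multiple of $a_2$. Adding the two congruences, we get
$$0\equiv a_2x\equiv 2(w_f+w_f^{t_1}).$$

Thus the class of $w_f$ in $V/W$ is negated by $t_1$. By (M8) it is fixed by $C_G(f)$. Now $t_1$ is not on the tangent through $t_2$ and $s$, so it moves the isotropic point fixed by $f$. By (P1), $\gen{C_G(f),t_1}=G$. As $G$ is perfect, the class is zero.~\qed

\begin{lem}\label{au}
We have $a_tu_\rho\in W$ for all $t$ and $\rho$.
\end{lem}

\pf Let $a_1,a_2,a_3$ be the axes of any ordered frame $t_1,t_2,t_3$. By Lemmas~\ref{frame} and \ref{five}, for $s\in T$ the vectors
$$a_1(a_2a_s),\qquad a_2(a_3a_s),\qquad a_3(a_1a_s)$$
have the same class $\pi(s)$ modulo $W$. For each $i$, therefore, $\pi(s)$ is a linear function of $a_ia_s$ modulo $X$. We claim that
\begin{equation}\label{pi}
\pi(s)=0\quad\mbox{unless $s$ has type }222.
\end{equation}
This is clear if the type contains $0$ or $3$, which leaves the type $114$. By Table~1, $\pi(s^{t_i})=\pi(s)$, and $\pi(st_is)=-\pi(s)$ if $st_i$ has order $5$. In a suitable orthonormal basis along the frame, $s$ is spanned by a permutation of $(1,1,2)$. For $s=\gen{(1,1,2)}$ we have $st_1s=\gen{(1,2,-1)}$. This and its two analogues give
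$$\pi(1,1,2)=-\pi(1,2,1)=\pi(2,1,1)=-\pi(1,1,2),$$
and (\ref{pi}) follows. We now consider the type of $t$ with respect to the frame of $\rho$.

\para
{\em A type with two equal entries.} By (P5), $t$ is orthogonal to some $r$ that inverts $\rho$. Apply (\ref{pi}) to the frame $t,r,tr$ and the point $s=r\rho$, for which $q(r,s)=4$. We get $a_t(a_ra_s)\equiv0$, so $a_tu_\rho\equiv0$.

\para
{\em Type $123$.} Write $t=\gen v$ with $h(v,v)=1$, $\nu(v_1)=2$ and $\nu(v_2)=3$. After rescaling $e_2$ we may assume $v_1\bar v_2=1$. Put $x=(1,-\omega,0)$, $y=(1,-\bar\omega,0)$, $r=\gen x$ and $s=\gen y$. Then
$$h(x,y)=-\omega,\qquad \nu(h(x,v))=\nu(h(v,y))=1,\qquad h(x,v)h(v,y)=-1,\qquad h(x^t,y)=\omega-2 .$$
So $rs$ generates $\gen\rho$, and $q(t,r)=q(t,s)=q(r^t,s)=3$. With $z=(tr)^2$, the vector
$$\textstyle\alpha=a_r+a_{r^t}-\frac1{32}a_t-\frac18(a_z-a_{zt})$$
satisfies $a_t\alpha=0$ by Table~3. Hence $a_t(\alpha a_s)=\alpha(a_ta_s)\in XX\subseteq W$. Expand the left side. The terms coming from $a_{r^t}$ and $a_t$ lie in $W$, because $a_{r^t}a_s$ and $a_ta_s$ lie in $X$. Those coming from $a_z$ and $a_{zt}$ lie in $W$ by (\ref{pi}). Thus $a_t(a_ra_s)\equiv0$, and again $a_tu_\rho\equiv0$.

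\para
{\em Type $024$.} One coordinate of $t$ is zero and the other two have different norms, so $t$ is orthogonal to no point $\gen{(1,\omega^a,\omega^b)}$. For the other three subgroups of order $3$ in the group $P$ of (P5), the type of $t$ therefore contains no $0$. These types have been treated, and Lemma~\ref{pas} gives $a_tu_\rho\equiv0$.~\qed

\begin{lem}\label{uu}
We have $u_\rho u_\sigma\in W$ for all $\rho$ and $\sigma$. Hence $V=W$.
\end{lem}

\pf Let $t$ invert $\rho$. By Lemmas~\ref{five} and \ref{au}, $\ad(a_t)$ acts on $W$ and on $V/W$. By Table~3 it has a $0$-eigenvector $\alpha$ and a $\frac14$-eigenvector $\beta$, both equal to $u_\rho$ modulo $X$. For $x\in W$ we thus have $\alpha x\equiv u_\rho x\equiv\beta x$.

If $x\in V_1$, then $\alpha x=0$. If $x\in V_0$, then $\alpha x\in V_0$ and $\beta x\in V_{1/4}$. If $x\in V_{1/4}$, then $\alpha x\in V_{1/4}$ and $\beta x\in V_1\oplus V_0$. Comparing eigenvalues on $V/W$, we find $u_\rho x\equiv0$ in each case, and hence for every $x\in W$ fixed by $t$. The choice $x=u_\sigma+u_\sigma^t$ gives
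$$(u_\rho u_\sigma)^t\equiv-u_\rho u_\sigma .$$

By symmetry, the class of $u_\rho u_\sigma$ is also negated by the involutions that invert $\sigma$. If $\gen\rho\ne\gen\sigma$, then by (P6) these two sets of involutions generate $A_7$ or $G$. Both groups are perfect, so the class is zero. Finally, $u_\rho u_\rho=u_\rho$. Thus $W$ is a subalgebra containing the generators.~\qed

\begin{lem}\label{unique}
The representation of $G$ is unique. It is $2$-closed and is spanned by the $a_t$ and the $u_\rho$.
\end{lem}

\pf Lemmas~\ref{five} and \ref{uu}, projected to $V'$, give the second sentence. For the first, note that the $G$-fixed subspace of $V=W$ is spanned by $\sum a_t$ and $\sum u_\rho$. These vectors are proportional by Lemma~\ref{pas}. Both $V'$ and $V''$ have non-zero fixed vectors, so $V\ne V'\oplus V''$.

It follows that $K=V\cap V'$ is a proper $G$-invariant ideal of $V'$. Its orthogonal complement $K^\perp$ in $V'$ is also an ideal. The $1$-eigenspace of $\ad(a_t')$ is spanned by $a_t'$, so $a_t'$ lies in $K$ or in $K^\perp$. By transitivity all the $a_t'$ lie in the same one of these ideals, and therefore $K=0$. Likewise $V\cap V''=0$. So $V$ is the graph of an algebra isomorphism $V'\to V''$ with $a_t'\mapsto a_t''$.

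This map is an isometry. Indeed, $(a_t',x)$ is the coefficient of $a_t'$ in the eigenspace decomposition of $x$, and $(a_t'a_s',x)=(a_t',a_s'x)$.~\qed

\section{An upper bound}

From now on $V$ is the unique representation.

\begin{lem}\label{upper}
The character of $V/X$ is
$$k\cdot21+l_1\cdot28_1+l_2\cdot28_2+l_3\cdot28_3+m\cdot125+n\cdot126,\qquad k,m,n\le2,\quad l_i\le1 .$$
\end{lem}

\pf Let $\Delta$ be the adjacency operator of the graph on $U$ in which distinct subgroups are joined when they commute. By (P6), each $\gen\rho$ lies in four Sylow $3$-subgroups and has $12$ neighbours. By Lemma~\ref{pas}, the surjection ${\mathbb R}U\to V/X$ given by $\gen\rho\mapsto u_\rho$ vanishes on the image of $\Delta+4I$. So $V/X$ is a quotient of the $(-4)$-eigenspace of $\Delta$.

Let $\Delta_i$ join two subgroups when they are generated by disjoint $3$-cycles of an $A_7$ in the $i$-th class. This graph consists of $50$ disjoint copies of the odd graph on $35$ vertices, of valency $4$. The normalizers of the ends of an edge generate the $A_7$ in question, so the three graphs have no common edge. Therefore
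$$\Delta=\Delta_1+\Delta_2+\Delta_3 .$$
The odd graph has eigenvalues $4,-3,2,-1$ on the modules $1,6,14,14'$ (see \cite[\S9.1]{bcn}). For each constituent $\chi$ of ${\mathbb C}U$, the $\Delta_i$ act as Hermitian operators on the multiplicity space of $\chi$. By (P7), each has the eigenvalues shown in Table~4.

\begin{center}
\begin{tabular}{|c|c|c|c||c|c|c|}
\hline
$1$&$84$&$105$&$144,\ 144'$&$21$&$28_j$&$125,\ 126$\\
\hline
$4$&$-1$&$2$&$2,-1$&$4,-3,-1$&$4,-3$ or $2,-1$&$-3,2,-1$\\
\hline
\end{tabular}

\medskip
Table 4. Eigenvalues of $\Delta_i$ on the multiplicity spaces.
\end{center}

\noindent
In the first four columns $\Delta_i\ge-I$, so $\Delta\ge-3I$ and $-4$ is not an eigenvalue. In the last three columns the spaces have dimensions $3,2,3$ and $\Delta$ has traces $0,3,-6$. So on each of them $\Delta$ has an eigenvalue other than $-4$.~\qed

\section{The dimension}

\begin{lem}\label{trace}
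The trace of $\ad(a_t)$ on $V$ is $\frac{11}{336}\dim V$.
\end{lem}

\pf Put $e=\sum_{t\in T}a_t$ and $c=(e,a_t)=\frac{4400}{256}$. Lemma~\ref{pas} and the transitivity of $G$ on $U$ give $(e,u_\rho)=\frac85c$. Since $f$ and $f^2$ are conjugate, $(e,w_f)=0$. Each row of Table~1 now shows that $(e,a_ta_s)=c(a_t,a_s)$. In other words, $ea_t-ca_t$ is orthogonal to $X$.

As $t$ fixes $e$, we can write $e=ca_t+e_0+e_{1/4}$ with $e_\mu$ a $\mu$-eigenvector of $\ad(a_t)$. Then $ea_t-ca_t=\frac14e_{1/4}$, and the inner product with $e\in X$ shows that $e_{1/4}=0$. So $ea_t=ca_t$, and $\ad(e)$ commutes with $\ad(a_t)$ by (\ref{seress}). Thus $e(a_ta_s)=ca_ta_s$. Since $V$ is $2$-closed, $\ad(e)=cI$. The $525$ conjugate summands of $\ad(e)$ have equal traces, and $c/525=\frac{11}{336}$.~\qed

\begin{lem}\label{integral}
In Lemma~\ref{upper} we have $k=1$ and $l_1=l_2=l_3=m=0$.
\end{lem}

\pf Let $\chi$ be the character of $V$, and let $d$ be the dimension of the $\frac14$-eigenspace of $\ad(a_t)$. The $\frac1{32}$-eigenspace has dimension $\frac12(\chi(1)-\chi(t))$, so Lemma~\ref{trace} gives
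$$d+4=\frac{23\chi(1)+21\chi(t)}{336}.$$
By Lemma~\ref{rank}, $X$ contributes $525$ to $\chi(1)$ and $21$ to $\chi(t)$. With $l=l_1+l_2+l_3\le3$, we obtain from (P7)
$$d+4=\frac{149}4+\frac74\,k+\frac{13}6\,l+\frac{745}{84}\,m+9n .$$
This is an integer. The prime $7$ forces $m=0$, and then the prime $3$ forces $l\in\{0,3\}$. If $l=3$, then $k\equiv3\pmod4$, which is impossible for $k\le2$. So $l=0$ and $k\equiv1\pmod 4$, that is, $k=1$.~\qed

\para
It remains to prove $n\geq2$. For this we construct vectors fixed by a Sylow $5$-subgroup $Q$.

\para
Take a basis $p,p_0,p'$, where $p,p'$ are isotropic, $h(p,p')=1$, and $p_0$ is a unit vector orthogonal to both. Let $Q$ be the Sylow $5$-subgroup fixing $p$. The points of $T$ on the tangent $p^\perp$ are $t_x=\gen{p_0+xp}$ for $x\in\F_{25}$; write $b_x$ for their axes. The involution $t_x$ acts on these points by $y\mapsto2x-y$, and $Q$ induces all translations. The element ${\rm diag}(\lambda,\lambda^4,\lambda^{-5})$ of $G$ induces multiplication by $\lambda^{-3}$. In particular $\kappa={\rm diag}(2,1,3)$ induces multiplication by $2$.

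\para
For $d\ne0$, let $w(x,d)$ be the $5A$-axis of the pair $b_x,b_{x+d}$. Then $w(x+d,d)=w(x,d)=-w(x,2d)$, and Table~1 gives
\begin{equation}\label{w}
\textstyle 2w(x,d)=\bigl(\ad(b_x)-\frac1{32}\bigr)(b_{x+d}-b_{x+2d}).
\end{equation}
Let $y_d$ be the sum of the five vectors $w(x,d)$, one for each coset $x+\F_5d$. It is fixed by $Q$ and negated by $\kappa$.

\begin{lem}\label{six}
The vectors $y_d$, for $d$ running through representatives of the six classes of $\F_{25}^*/\F_5^*$, are non-zero and mutually orthogonal.
\end{lem}

\pf For an $\F_5$-basis $y,z$ of $\F_{25}$, put $\varepsilon(y,z)=(w(0,y),b_z)$. Since
$$\textstyle(b_0b_y,b_z)=(\frac3{128})^2+\varepsilon(y,z),$$
the function $\varepsilon$ is symmetric. Translation by $y$ gives $\varepsilon(y,z+y)=\varepsilon(y,z)$. So $\varepsilon$ is invariant under elementary operations, and depends only on $\det(y,z)$. Doubling $y$ doubles the determinant and negates $\varepsilon$. Multiplying $y$ and $z$ by an eighth root of unity of norm $2$ also doubles the determinant, but preserves $\varepsilon$, as this map is induced by $G$. Hence $\varepsilon=0$, and every $w(x,d)$ is orthogonal to every $b_z$.

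Let $d$ and $d'$ be independent over $\F_5$. By Table~1, $(\ad(b_x)-\frac1{32})w(x,d')$ is a combination of $w(x,d')$ and
$$b_{x+d'}+b_{x-d'}-b_{x+2d'}-b_{x-2d'}.$$
Both vectors are orthogonal to $b_{x+d}$ and $b_{x+2d}$. So $(w(x,d),w(x,d'))=0$ by (\ref{w}). Any two cosets of $\F_5d$ and $\F_5d'$ meet, and thus $(y_d,y_{d'})=0$.

To prove $y_d\ne0$ we may rescale $p$ and $p'$ so that $d=1$. Let $t=\gen{p'+3p}$. For $x=i+j\sqrt2$ with $i,j\in\F_5$ we have $q(t,t_x)=\nu(x)=i^2-2j^2$. In each coset of $\F_5$ choose $x$ as in Table~5, and put $r=t_x$ and $q_i=q(t,t_{x+i})$. By (\ref{w}),
$$\textstyle 2(w(x,1),a_t)=\bigl(a_ra_t-\frac1{32}a_t,\ b_{x+1}-b_{x+2}\bigr).$$
Here $q_0$ is $0$ or $3$, so $a_ra_t$ is a combination of axes, and the term in $a_r$ contributes nothing.

If $q_0=0$, the frame $r,t,rt$ gives $q(rt,t_{x+i})=-q_i$. If $q_0=3$, put $z=(rt)^2$ and $m_i=1-q_i-q_{-i}$. We have $q(t^r,t_{x+i})=q_{-i}$, and the frames $t,t^r,z$ and $r,r^t,z$ give $q(z,t_{x+i})=m_i$ and $q(r^t,t_{x+i})=-m_i$. The $2A$ and $4B$ formulas therefore yield $2^{15}(w(x,1),a_t)=F_1-F_2$, where
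$$F_i=\begin{cases}6g(q_i)-8g(-q_i)&\mbox{if }q_0=0,\\ g(m_i)-g(-m_i)-g(q_i)-g(q_{-i})&\mbox{if }q_0=3.\end{cases}$$

\begin{center}
\renewcommand\arraystretch{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
$x$ & $q_{-2},q_{-1},q_0,q_1,q_2$ & $F_1$ & $F_2$ & $F_1-F_2$\\
\hline
$0$ & $4,1,0,1,4$ & $-68$ & $30$ & $-98$\\
$\pm\sqrt2$ & $2,4,3,4,2$ & $-27$ & $-9$ & $-18$\\
$1\pm2\sqrt2$ & $3,2,3,1,1$ & $-12$ & $-9$ & $-3$\\
\hline
\end{tabular}

\medskip
Table 5. The five summands of $2^{15}(y_1,a_t)$.
\end{center}

\noindent
All five summands are negative, so $y_1\ne0$.~\qed

\para
We can now finish the proof. The group $\gen{Q,\kappa}$ preserves the function
$$\gen v\mapsto\bigl(\nu(h(v,p))/h(v,v)\bigr)^2,$$
which takes three values on $T$. By Lemma~\ref{rank} it therefore fixes three independent vectors of $X$. Lemma~\ref{six} supplies six independent vectors that are fixed by $Q$ and negated by $\kappa$. So the fixed space of $Q$ in $V$ has dimension at least $9$. By (P7) and Lemma~\ref{integral}, this dimension is $5+1+2n$. Hence $n\geq2$, and $n=2$ by Lemma~\ref{upper}. We conclude that
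$$\dim V=525+21+2\cdot126=798 .$$
Together with (P8) and Lemma~\ref{unique}, this proves Theorem~1.~\qed

\begin{thebibliography}{99}

\bibitem{bcn} A.~E.~Brouwer, A.~M.~Cohen and A.~Neumaier, {\em Distance-Regular Graphs}, Springer, 1989.

\bibitem{bi22} A.~E.~Brouwer and A.~A.~Ivanov, Majorana algebra for the Hoffman--Singleton graph, arXiv:2203.08301 (2022).

\bibitem{c85} J.~H.~Conway, A simple construction for the Fischer--Griess monster group, {\em Invent. Math.} 79 (1985), 513--540.

\bibitem{atlas} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker and R.~A.~Wilson, {\em Atlas of Finite Groups}, Clarendon Press, 1985.

\bibitem{fim} C.~Franchi, A.~A.~Ivanov and M.~Mainardis, $2A$-Majorana representations of $A_{12}$, arXiv:2004.03890 (2020).

\bibitem{g82} R.~L.~Griess, The friendly giant, {\em Invent. Math.} 69 (1982), 1--102.

\bibitem{iv09} A.~A.~Ivanov, {\em The Monster Group and Majorana Involutions}, Cambridge Univ. Press, 2009.

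\bibitem{iv11} A.~A.~Ivanov, On Majorana representations of $A_6$ and $A_7$, {\em Comm. Math. Phys.} 307 (2011), 1--16.

\bibitem{ipss} A.~A.~Ivanov, D.~V.~Pasechnik, \'A.~Seress and S.~Shpectorov, Majorana representations of the symmetric group of degree 4, {\em J. Algebra} 324 (2010), 2432--2463.

\bibitem{mat} A.~Matsuo, Norton's trace formulae for the Griess algebra of a vertex operator algebra with larger symmetry, {\em Comm. Math. Phys.} 224 (2001), 565--591.

\bibitem{miy} M.~Miyamoto, Griess algebras and conformal vectors in vertex operator algebras, {\em J. Algebra} 179 (1996), 523--548.

\bibitem{nor96} S.~P.~Norton, The Monster algebra: some new formulae, {\em Contemp. Math.} 193 (1996), 297--306.

\bibitem{n98} S.~P.~Norton, Anatomy of the Monster I, in {\em The Atlas of Finite Groups: Ten Years On}, Cambridge Univ. Press, 1998, 198--214.

\bibitem{sak07} S.~Sakuma, 6-transposition property of $\tau$-involutions of vertex operator algebras, {\em Int. Math. Res. Not.} (2007), rnm030.

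\bibitem{w88} R.~A.~Wilson, The odd-local subgroups of the Monster, {\em J. Austral. Math. Soc. Ser. A} 44 (1988), 1--16.

\end{thebibliography}

\end{document}
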